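\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A counting proof that Burling graphs have no induced wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that Burling graphs have no induced wheel. When their vertices are listed in order of construction, every induced cycle has exactly two local maxima. A double count shows that no wheel can be ordered in this way.
\end{abstract}

\section{Introduction}

A \emph{wheel} is formed by an induced cycle $C$ on four or more vertices and a vertex outside $C$ that is adjacent to three or more vertices of $C$. The \emph{Burling graphs} are the induced subgraphs of a sequence of triangle-free graphs of unbounded chromatic number, found by Burling~\cite{burling} and recalled in Section~\ref{sec:proof}. This note gives a simpler proof of the following known theorem.

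\begin{theorem}\label{main}
Every Burling graph is free of induced wheels.
\end{theorem}

The theorem shows that excluding induced wheels does not bound the chromatic number in terms of the clique number. This settled a question of Trotignon~\cite{trotignon} and refuted a conjecture of Scott and Seymour~\cite{survey}.

\begin{corollary}\label{chi}
Graphs with no triangle and no induced wheel can have arbitrarily large chromatic number.
\end{corollary}

Theorem~\ref{main} was obtained independently by Scott and Seymour (unpublished, see~\cite{PT2}), by Pournajafi and Trotignon~\cite[Theorem~7.2]{PT2}, and by Davies~\cite{davies}. Davies rebuilds Burling's sequence using three operations on graphs with marked vertices, and checks that each operation preserves a list of five properties. Pournajafi and Trotignon first characterize Burling graphs as the graphs derived from certain rooted trees~\cite{PT1}. They then study how the induced cycles of these naturally oriented graphs look and how they interact.

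The proof below works directly with the usual recursive definition. It verifies one identity by induction, deduces that every induced cycle has exactly two local maxima, and finishes with a count.

The closest earlier work is that of Pournajafi and Trotignon, and two ingredients come from it. The description of induced cycles in Lemma~\ref{cycles} is theirs~\cite[Section~6]{PT2}, as is the idea of applying it to the cycles of a wheel; they call the two local maxima \emph{antennas} and the least vertex the \emph{pivot}. Also, the sets $A(y)$ used below are the sets of proper ancestors in their trees. Our way of following these sets along a path is similar to a lemma on paths of Rz\k{a}\.zewski and Walczak~\cite[Section~2]{RW}.

What appears to be new is Lemma~\ref{count}: the \emph{number} of local maxima on induced cycles is by itself enough to exclude wheels. So we need no information about how different cycles interact. The remaining structure then reduces to the single identity~\eqref{eq:A}, and no alternative characterization of Burling graphs is required. No result from the papers above is used in the proof.

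\section{The proof}\label{sec:proof}

An \emph{ordered graph} is a finite graph with a linear order $<$ on its vertices. We write $N(v)$ for the set of neighbours of $v$, and $X_{<y}$ for $\{x\in X: x<y\}$. A \emph{peak} of a cycle is a vertex that is larger than both of its neighbours on that cycle. Triangles count as induced cycles.

We begin with the count.

\begin{lemma}\label{count}
If every induced cycle of an ordered graph has exactly two peaks, then the graph has no induced wheel.
\end{lemma}

\begin{proof}
Suppose that $C$ is an induced cycle and that $h\notin V(C)$ has $d\ge 3$ neighbours $a_1,\dots,a_d$ on $C$, in this cyclic order. They divide $C$ into $d$ paths. Adding $h$ to the path from $a_i$ to $a_{i+1}$ gives an induced cycle $C_i$ (indices are modulo $d$). Together, $C_1,\dots,C_d$ have $2d$ peaks, counted with multiplicity. We bound the contribution of each vertex to this total. Let $m$ be the number of indices $i$ with $a_i<h$.
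\begin{itemize}
\item The vertex $h$ can be a peak of $C_i$ only if $a_i<h$, so it contributes at most $m$.
\item The $m$ vertices $a_i<h$ contribute nothing. Each of the other $d-m$ vertices $a_i$ lies only on $C_{i-1}$ and $C_i$, and it is a peak of both only if it is a peak of $C$.
\item Any other vertex of $C$ lies on just one $C_i$, and it is a peak of that cycle only if it is a peak of $C$.
\end{itemize}
As $C$ has two peaks, we get $2d\le m+(d-m)+2$. Hence $d\le 2$, a contradiction.
\end{proof}

An \emph{ancestry} of an ordered graph assigns to every vertex $y$ a set $A(y)$ of vertices smaller than $y$, in such a way that
\begin{equation}\label{eq:A}
A(y)=A(v)\cup N(v)_{<y}\qquad\text{for every edge $yv$ with $y<v$.}
\end{equation}

\begin{lemma}\label{cycles}
In an ordered graph with an ancestry, every induced cycle $C$ has exactly two peaks, namely the two neighbours on $C$ of its least vertex.
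\end{lemma}

\begin{proof}
The largest vertex of $C$ is a peak. Let $v$ be any peak, and write the path $C-v$ as $y_0y_1\dots y_n$, where $y_n<y_0$. Put $x=y_n$. Applying~\eqref{eq:A} to the edge $y_0v$ gives $x\in A(y_0)$, whereas $x\notin A(y_n)$. Let $i\ge1$ be least with $x\notin A(y_i)$.

Since $A(y_{i-1})\not\subseteq A(y_i)$, identity~\eqref{eq:A} rules out $y_i<y_{i-1}$. So $y_{i-1}<y_i$, and now~\eqref{eq:A} gives $x\in N(y_i)$. As $C$ is induced, $i=n-1$. Thus $x$ belongs to each of $A(y_0),\dots,A(y_{n-2})$, and therefore
\[
x<y_j\quad(0\le j\le n-2),\qquad x<y_{n-2}<y_{n-1},\qquad x<v.
\]
So $x$ is the least vertex of $C$, and both of its neighbours $v$ and $y_{n-1}$ are peaks. Since the peak $v$ was arbitrary, every peak is one of these two neighbours of the least vertex.
\end{proof}

It remains to find an ancestry for Burling's graphs. We use the standard description from~\cite{CELO}, as in~\cite{davies,PT1}. It defines graphs $G_k$ together with families $\mathcal S_k$ of stable sets. The graph $G_1$ is a single vertex, and $\mathcal S_1=\{V(G_1)\}$. The graph $G_{k+1}$ is built in three steps.
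\begin{enumerate}
\item Start with $G_k$, which we call the \emph{base}.
\item For each $S\in\mathcal S_k$, add a disjoint copy $H_S$ of $G_k$, and let $\mathcal T_S$ be the copy of $\mathcal S_k$ in $H_S$.
\item For each $S\in\mathcal S_k$ and $T\in\mathcal T_S$, add a vertex $v_{S,T}$ with neighbourhood $T$.
\end{enumerate}
The family $\mathcal S_{k+1}$ consists of the sets $S\cup T$ and $S\cup\{v_{S,T}\}$, for all $S\in\mathcal S_k$ and $T\in\mathcal T_S$. We order $G_{k+1}$ by listing first the base, then the copies $H_S$ one after another, and finally the vertices $v_{S,T}$ in any order. The base and each copy keep the order of $G_k$.

\begin{proposition}\label{ancestry}
For every $k\ge1$, the ordered graph $G_k$ has an ancestry $A$ such that
\begin{equation}\label{eq:S}
A(y)=S_{<y}\qquad\text{whenever } y\in S\in\mathcal S_k.
\end{equation}
\end{proposition}

\begin{proof}
For $k=1$, assign the empty set to the only vertex. Given such an ancestry $A$ of $G_k$, use the same letter for its copy on each $H_S$. On $G_{k+1}$, define
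\[
A'(y)=
\begin{cases}
A(y) & \text{if $y$ is in the base},\\
S\cup A(y) & \text{if $y\in V(H_S)$},\\
S & \text{if $y=v_{S,T}$}.
\end{cases}
\]
All members of $A'(y)$ are smaller than $y$. Identity~\eqref{eq:S} for the sets $S\cup T$ and $S\cup\{v_{S,T}\}$ is immediate from~\eqref{eq:S} for $S$ and $T$, because $S$ precedes both $T$ and $v_{S,T}$.

Now consider~\eqref{eq:A} for an edge $yv$ with $y<v$. If the edge lies in the base, nothing has changed. If it lies in $H_S$, then $S$ has been added to both sides, and $N(v)_{<y}$ is unchanged since the vertices of step~3 come last. Otherwise $v=v_{S,T}$ and $y\in T$ for some $S$ and $T$, and~\eqref{eq:S} for $T$ gives
\[
A'(y)=S\cup T_{<y}=A'(v)\cup N(v)_{<y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{ancestry} and Lemma~\ref{cycles}, every induced cycle of $G_k$ has exactly two peaks. By Lemma~\ref{count}, $G_k$ has no induced wheel, and so neither do its induced subgraphs.
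\end{proof}

For completeness we also derive Corollary~\ref{chi}. A triangle has only one peak, so $G_k$ is triangle-free. The standard induction (see~\cite{PT1}) shows that every proper colouring of $G_k$ uses at least $k$ colours on some member of $\mathcal S_k$. This is clear for $k=1$. In a proper colouring of $G_{k+1}$, choose $S\in\mathcal S_k$ and then $T\in\mathcal T_S$, each with at least $k$ colours. Either $S\cup T$ has at least $k+1$ colours, or $S$ and $T$ have the same $k$ colours, in which case $S\cup\{v_{S,T}\}$ has $k+1$.

\end{document}
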